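\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{lem}[Th]{Lemma}
\newtheorem{propo}[Th]{Proposition}
\newtheorem{cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{rmq}[Th]{Remark}
\newtheorem{ex}[Th]{Example}

\title[Domain of convergence of rectangular spherical integrals]{Rectangular spherical integrals: unbounded singular laws and the exact domain of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benaych-Georges obtained the rectangular $R$-transform as a limit of rank one spherical integrals, for bounded deterministic matrices and a small real parameter $\theta$. We extend his theorem in two directions, for every aspect ratio. First, for imaginary $\theta$ in an explicit interval, we remove all boundedness and moment hypotheses and allow any fixed rank: the rectangular $R$-transform of an arbitrary probability measure is recovered from logarithms of characteristic functions. Second, for bounded matrices, we determine exactly the set of complex $\theta$ near which the convergence holds for every deterministic sequence with a given limit singular law and given limit extreme singular values. On this set the limit is given by a branch of the rectangular $R$-transform. Every other point is an accumulation point of zeros for some sequence.
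\end{abstract}

\maketitle

\section*{Introduction}

Let $M_n$ be a deterministic $n\times m$ matrix, real ($\beta=1$) or complex ($\beta=2$), and let $U_n,V_n$ be independent Haar-distributed orthogonal or unitary matrices of sizes $n$ and $m$. This article is about the behavior of
$$I_n(\theta)=\frac1n\log\E\{\exp[\sqrt{nm}\,\theta\,\Re (U_nM_nV_n)_{11}]\}$$
for complex $\theta$, when $n/m\to\la\in[0,1]$ and the singular law of $M_n$ tends to a probability measure $\mu$.

Our starting point is the theorem of Benaych-Georges \cite{BG11}:
\begin{equation}\label{BG}
I_n(\theta)\longrightarrow I^{(\la)}_\mu(\theta):=\beta\int_0^{\theta/\beta}\frac{C^{(\la)}_\mu(t^2)}{t}\,\ud t,
\end{equation}
where $C^{(\la)}_\mu$ is the rectangular $R$-transform of \cite{BG09}. He assumes that $\|M_n\|<K$, that $\theta$ is real with $|\theta|<\beta/K$, and that $m\le n^\alpha$ for some $\alpha<2$.

The Hermitian model of this result is due to Guionnet and Ma\"\i da \cite{GM}. They also treated all real $\theta$ and, under a rate of convergence hypothesis, complex $\theta$ close to $0$. Higher ranks were reached, for real parameters, in \cite{GHus,HK}. In the rectangular case, large real $\theta$ are studied in \cite{BL} for Wishart-type spectra and in \cite{MP,Fu} for general ones, and full rank integrals are studied in \cite{GHua}. For imaginary $\theta$, Kabashima \cite{Ka} proposed a saddle point formula, without proof and without a range of validity. At large complex parameters, the case that has been analyzed is the spherical Sherrington--Kirkpatrick model \cite{OT,SSK}, where the spectrum is random and zeros fill a two-dimensional region.

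We address two questions. The transform $C^{(\la)}_\mu$ exists for every probability measure $\mu$, whereas \eqref{BG} only reaches compactly supported ones. In classical probability, this difficulty is overcome by passing from Laplace transforms to characteristic functions. Theorem \ref{thA} shows that the same works here, with no hypothesis other than weak convergence, in any fixed rank and with an error $O(1/n)$. It proves the saddle point formula on an explicit interval of the imaginary axis.

The second question is to find all $\theta\in\C$ at which a theorem like \eqref{BG} holds for \emph{every} deterministic sequence. Theorem \ref{thB} gives a necessary and sufficient condition, and it contains \eqref{BG}. Example \ref{ex} shows that, where the condition fails, the limit may depend on the sequence. We do not classify the possible limits there, and we do not consider growing ranks.

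The results are stated and discussed in Section \ref{sec1}. Section \ref{sec2} contains what we need about the rectangular $R$-transform of unbounded laws. The two theorems are proved in Sections \ref{sec3} and \ref{sec4}, independently of each other.

\section{Main results}\label{sec1}

Throughout, $m_n\ge n$ are integers with $\la_n:=n/m_n\to\la\in[0,1]$. The deterministic $n\times m_n$ matrix $M_n$ has singular law $\mu_n$, and $\mu_n$ converges weakly to a probability measure $\mu$. We denote by $x_1,\dots,x_n$ the squared singular values, and by $\nu_n,\nu$ the images of $\mu_n,\mu$ under $\sigma\mapsto\sigma^2$. For $\theta\in\C^r$, set
$$Z_n(\theta)=\E\Big\{\exp\Big[\sqrt{nm_n}\sum_{j=1}^r\theta_j\Re(U_nM_nV_n)_{jj}\Big]\Big\},\qquad I_n=\frac1n\log Z_n .$$
We also write
$$\kappa=\beta/2,\qquad a=\kappa n,\qquad b=\kappa m_n,\qquad T(\gamma)=(1+\gamma)(1+\la\gamma),$$
and $T_n$ is $T$ with $\la_n$ in place of $\la$. The expression $(1-1/\la)\log(1+\la\gamma)$ means $-\gamma$ if $\la=0$, and $0$ if $\la=1$.

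\subsection{Statement for arbitrary singular laws}

The rectangular $R$-transform is defined by
$$C^{(\la)}_\mu(H(y))=M_\nu(y),\quad\text{where}\quad M_\nu(y)=\int\frac{xy}{1-xy}\,\ud\nu(x),\quad H(y)=yT(M_\nu(y)).$$
For $y\le0$ these functions make sense for any $\mu$. By Lemma \ref{lemC}, $H$ is increasing on the interval $\{y\le0:1+2\la M_\nu(y)>0\}$. We denote the image of this interval by $(-t_\mu,0]$, with $0<t_\mu\le\infty$, and set
$$\mathcal J=\{\theta\in i\R:|\theta|^2<\beta^2t_\mu\}.$$
The integral in \eqref{BG} then defines $I^{(\la)}_\mu:\mathcal J\to[-\infty,0]$. Finally, let $\mathcal L(\mu)=\int\log(1+\sigma^2)\,\ud\mu(\sigma)\in[0,\infty]$.

\begin{Th}\label{thA}
Fix $r\ge1$. Uniformly on every compact subset of $\mathcal J^r$, we have $Z_n>0$ for large $n$ and
\begin{equation}\label{eqA}
I_n(\theta)=\sum_{j=1}^rI^{(\la_n)}_{\mu_n}(\theta_j)+O(1/n).
\end{equation}
If $\theta,\theta'\in\mathcal J^r$ have nonzero coordinates, then
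$$I_n(\theta)-I_n(\theta')\longrightarrow\sum_{j=1}^r\beta\int_{\theta'_j/\beta}^{\theta_j/\beta}\frac{C^{(\la)}_\mu(t^2)}{t}\,\ud t .$$
For $\theta\in\mathcal J^r\setminus\{0\}$, $I_n(\theta)$ tends to $\sum_jI^{(\la)}_\mu(\theta_j)$ if and only if $\mathcal L(\mu_n)\to\mathcal L(\mu)$.
\end{Th}

\begin{rmq}
If $\la\le1/2$, the condition $1+2\la M_\nu>0$ is void and $t_\mu=(1-\la)\int\sigma^{-2}\ud\mu(\sigma)$. The theorem then covers the whole imaginary axis when this integral diverges.

If $\la>1/2$, the condition cannot be weakened in general. Take all singular values equal to $1$, so that $t_\mu=1/(4\la)$. Then $Z_n(i\beta\sqrt t)={}_0F_1(;b;-abt)$, and the first zero of this function of $t$ tends to $1/(4\la)$.

As an example with no mean, let $\la=1$ and let $\mu$ be the law of the modulus of a standard Cauchy variable. Then $t_\mu=1/4$ and $I^{(1)}_\mu(\theta)=-|\theta|$.
\end{rmq}

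\subsection{Statement for bounded singular values}

Now let $r=1$. A \emph{datum} is a triple $d=(\nu,x_-,x_+)$, where $0\le x_-\le x_+<\infty$ and $\nu$ is a probability measure on $[x_-,x_+]$. A sequence $(M_n)$ is \emph{admissible} for $d$ if $\nu_n\to\nu$, $\min_ix_i\to x_-$ and $\max_ix_i\to x_+$.

For $w\in\C$, let $\xi(w)$ be a root of $T(\xi)=w$ with the largest real part. The function
$$p(w)=2\Re\xi(w)+(1-1/\la)\log|1+\la\xi(w)|$$
is well defined and continuous on $\C$. It equals $\Re w-1$ if $\la=0$, and $2\Re\sqrt w-2$ if $\la=1$. For $s\in\C$, set $\Sigma_s=s[x_-,x_+]$ and
$$h_s(w)=p(w)-\int\log|w-sx|\,\ud\nu(x),\qquad \La(s)=\inf_\Gamma\max_{w\in\Gamma}h_s(w).$$
The infimum is over the piecewise smooth closed curves in $\C\setminus\Sigma_s$ which wind once around $\Sigma_s$. This is the usual minimax bound of the steepest descent method.

We say that $s$ is \emph{regular} if $\La$ is harmonic near $s$ and
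$$T(\gamma(s))\notin\Sigma_s,\qquad\text{where }\gamma(s):=2s\,\frac{\partial\La}{\partial s}(s)$$
and $\partial/\partial s$ is the Wirtinger derivative. The regular points form an open set.

\begin{Th}\label{thB}
Fix a datum and $\theta_0\in\C$. The following are equivalent.
\begin{itemize}
\item[(i)] The point $\theta_0^2/\beta^2$ is regular.
\item[(ii)] For every admissible sequence, $\Re I_n$ converges uniformly to a finite function in a neighborhood of $\theta_0$.
\item[(iii)] For every admissible sequence, some neighborhood of $\theta_0$ is free of zeros of $Z_n$ for all large $n$.
\end{itemize}
In this case, with $s=\theta^2/\beta^2$, we have uniformly near $\theta_0$
$$\Re I_n(\theta)\to\kappa\La(s),\qquad\theta I_n'(\theta)\to\beta\gamma(s).$$
Moreover $\gamma(s)$ solves the equation of the rectangular $R$-transform,
\begin{equation}\label{fix}
\gamma=\int\frac{sx}{T(\gamma)-sx}\,\ud\nu(x).
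\end{equation}
\end{Th}

\subsection{Particular cases}

Let $s_c=\lim_{y\uparrow1/x_+}H(y)$, so that $s_c\ge1/x_+$. After extraction of admissible subsequences, the next corollary gives \eqref{BG} on a complex neighborhood of the interval of \cite{BG11}, without any growth condition on $m_n$. For the formula beyond $s_c$, compare \cite{MP,Fu}.

\begin{cor}\label{cor}
Every $s\in[0,s_c)$ is regular, and $\gamma=C^{(\la)}_\mu$ near it. For every real $\theta$, $I_n(\theta)\to\kappa\inf_{w>sx_+}h_s(w)$, where $s=\theta^2/\beta^2$.
\end{cor}

\begin{proof}
Let $s\ge0$. On a circle $|w|=\rho>sx_+$, the function $h_s$ has a strict maximum at $\rho$ (see \eqref{pder} below). Every $\Gamma$ meets the ray $(sx_+,\infty)$. Hence $\La(s)=\inf_{w>sx_+}h_s(w)$. The convergence follows from Proposition \ref{size}. Indeed, by \eqref{gk}, each differentiation in $w_i$ multiplies the positive series \eqref{series} by at most $a$.

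On the ray, $h_s$ has a positive second derivative in $\log w$. If $s<s_c$, its minimum is at $w_*=T(C^{(\la)}_\mu(s))$, which is therefore a nondegenerate saddle point. For $s'$ near $s$, deform the circle $|w|=w_*$ and the ray near $w_*$, so that they cross at the perturbed saddle point $w_*(s')$, along its directions of descent and ascent respectively. Extend the ray by the segment $[s'x_+,sx_+]$. As $h$ is lower semicontinuous in $(s,w)$, the two curves give $\La(s')=h_{s'}(w_*(s'))$. This function is harmonic, and $T(\gamma(s'))=w_*(s')\notin\Sigma_{s'}$.
\end{proof}

\begin{ex}\label{ex}
Let $\beta=1$, $m_n=n+1$, $x_-=0$, $x_+=1$, and let $\mu$ be uniform on $[0,1]$. For even $n$, take the singular values $(2j-1)/n$, $1\le j\le n/2$, each twice. Formula \eqref{hankel} below reduces to a divided difference of $\sigma\mapsto\sinh(\sqrt{nm_n}\,\theta\sigma)$ at the equally spaced points $\pm(2j-1)/n$. It gives
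$$Z_n(\theta)=(\sinh\theta_n/\theta_n)^{n-1},\qquad\theta_n=\theta\sqrt{1+1/n}.$$
On the other hand,
$$\tfrac12\La(\theta^2)=\begin{cases}\log|\sinh\theta/\theta|&\text{if }|\Im\theta|\le\pi/2,\\ \log(\cosh(\Re\theta)/|\theta|)&\text{if }|\Im\theta|\ge\pi/2.\end{cases}$$
To see this, write $\frac12h_{\theta^2}(\theta^2\zeta^2)=|\Re(\theta\zeta)|-1-\log|\theta|-\frac12\int_{-1}^1\log|\zeta-\sigma|\,\ud\sigma$. The maximum over $\zeta\in[0,1]$ is the second expression, which is thus always an upper bound. The vertical derivative of the last term is at most $\pi/2$ in modulus. So if $|\Im\theta|\ge\pi/2$, the function is nondecreasing along a vertical half-line starting at the maximizer, and the bound is attained. In the strip, the difference $\frac12\La(\theta^2)-\log|\sinh\theta/\theta|$ is subharmonic (Proposition \ref{size}) and bounded above. It vanishes on the boundary and at $0$, hence everywhere.

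Thus (i) holds exactly in the strip $|\Im\theta|<\pi/2$. By Lemma \ref{atomic} and a diagonal argument, there is another admissible sequence for which $\Re I_n\to\frac12\La(\theta^2)$ in $L^1_{\rm loc}(\C)$. Outside the strip, the limits of the two sequences differ almost everywhere, and also almost everywhere on the imaginary axis.
\end{ex}

\section{Preliminaries about the rectangular $R$-transform}\label{sec2}

\begin{lem}\label{lemC}
Let $\mu$ be any probability measure on $[0,\infty)$.
\begin{itemize}
\item[(a)] $H'>0$ on $\{y<0:1+2\la M_\nu(y)>0\}$.
\item[(b)] On each compact subset of $[0,t_\mu)$, $C^{(\la_n)}_{\mu_n}(-t)$ is defined for large $n$ and converges uniformly to $C^{(\la)}_\mu(-t)$.
\item[(c)] For $0<t<t_\mu$ and $\gamma=C^{(\la)}_\mu(-t)$, we have $I^{(\la)}_\mu(i\beta\sqrt t)=\kappa(f(t)-\mathcal L(\mu))$, where
$$f(t)=2\gamma+(1-1/\la)\log(1+\la\gamma)-\int\log\frac{T(\gamma)+tx}{1+x}\,\ud\nu(x).$$
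Moreover $tf'(t)=\gamma$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $\eps(x)=|y|x/(1+|y|x)$ and $\gamma=M_\nu(y)=-\int\eps\,\ud\nu>-1$. By Jensen's inequality, $yM_\nu'(y)=-\int\eps(1-\eps)\,\ud\nu\ge\gamma(1+\gamma)$. Since $T'(\gamma)>0$,
$$H'(y)\ge T(\gamma)+\gamma(1+\gamma)T'(\gamma)=(1+\gamma)^2(1+2\la\gamma)>0 .$$

(b) The monotone functions $M_{\nu_n}$ converge to $M_\nu$ locally uniformly on $(-\infty,0]$. The corresponding functions $H$ therefore converge, and by (a) so do their inverses.

(c) By definition, $\gamma$ solves \eqref{fix} with $s=-t$. So the expression for $f$ is stationary in $\gamma$, and $tf'(t)=\gamma$. For $H(y)=-t$ we have $T(\gamma)+tx=T(\gamma)(1+|y|x)$. Monotone convergence gives $f(0+)=\mathcal L(\mu)$.
\end{proof}

\section{Proof of Theorem \ref{thA}}\label{sec3}

The integrand in $f$ is bounded and continuous. By Lemma \ref{lemC}(b), the function $f$ attached to $(\mu_n,\la_n)$ converges on $(0,t_\mu)$ to the one attached to $(\mu,\la)$. Also, $\mathcal L(\mu)=\infty$ forces $\mathcal L(\mu_n)\to\infty$. So the last two assertions of the theorem follow from \eqref{eqA} and Lemma \ref{lemC}(c).

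\subsection{Notation}
The function $Z_n$ is even in each variable and real on $(i\R)^r$. Write $\theta_j=i\beta\sqrt{t_j}$, and introduce the diagonal $r\times r$ matrices
\begin{gather*}
t=\diag(t_j),\qquad\gamma=\diag\big(C^{(\la_n)}_{\mu_n}(-t_j)\big),\qquad u_0=1+\gamma,\qquad v_0=1+\la_n\gamma,\\
\eps_k=x_kt\,(u_0v_0+x_kt)^{-1},\qquad\delta_k=1-\eps_k\qquad(1\le k\le n).
\end{gather*}
By \eqref{fix},
\begin{equation}\label{mean}
\frac1n\sum_k\eps_k=-\gamma .
\end{equation}
Let the $t_j$ range over a compact subset of $[0,t_\mu)$ containing $0$. By Lemma \ref{lemC} and the tightness of $(\mu_n)$, there is $c\in(0,1]$ such that for large $n$ the matrices $u_0$, $v_0$, $1+2\la_n\gamma$, and at least half of the $\delta_k$, are $\ge c$.

\subsection{a) Expression of $Z_n$ as a Fourier integral}
We use a matrix version of the classical double contour integral found in \cite{Ka,BL}. Let $\K=\R$ or $\C$. Consider the complex measure $\exp[2i\Re\Tr(t^{1/2}X^*M_nY)]\,\ud X\ud Y$ on $\K^{n\times r}\times\K^{m_n\times r}$, and its image under $(X,Y)\mapsto(P,P')=(X^*X,Y^*Y)$.

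By polar decomposition, this image has, on pairs of positive matrices, a density proportional to
$$(\det P)^{a-1-\kappa(r-1)}(\det P')^{b-1-\kappa(r-1)}\psi(P,P').$$
Here $\psi$ is continuous, $|\psi|\le1$, and $\psi(a1_r,b1_r)=Z_n(\theta)$. Gaussian integration, first in $Y$ and then in $X$, shows that its Laplace transform at $(u,v)$ is proportional to
$$(\det v)^{-b}\prod_k\det(u+x_kt^{1/2}v^{-1}t^{1/2})^{-\kappa}.$$
The constants of proportionality do not depend on $t$.

Take $u=u_0^{1/2}(1+i\xi)u_0^{1/2}$ and $v=v_0^{1/2}(1+i\eta)v_0^{1/2}$, where in this section $\xi,\eta$ are self-adjoint $r\times r$ matrices over $\K$. Set
\begin{gather*}
W_k=\delta_k^{1/2}(1+i\xi)\delta_k^{1/2}+\eps_k^{1/2}(1+i\eta)^{-1}\eps_k^{1/2},\\
F(\xi,\eta)=e^{i\Tr(au_0\xi+bv_0\eta)}\det(1+i\eta)^{-b}\prod_k(\det W_k)^{-\kappa},\\
J_n(t)=\iint F(\xi/\sqrt a,\eta/\sqrt b)\,\ud\xi\,\ud\eta .
\end{gather*}
We check below that $F$ is integrable for large $n$. Apply Fourier inversion at $(a1_r,b1_r)$ and divide by the same formula for $t=0$. By Lemma \ref{lemC}(c), the result is
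$$Z_n(\theta)=\det(u_0v_0)^{1+\kappa(r-1)}\,\frac{J_n(t)}{J_n(0)}\,\exp\Big[n\sum_jI^{(\la_n)}_{\mu_n}(\theta_j)\Big].$$
The number $J_n(t)$ is real. It remains to show that it stays in a compact subset of $(0,\infty)$.

\subsection{b) Convergence of the Fourier integral}
We have $W_k=R_k+iS_k$, with the self-adjoint matrices
$$R_k=\delta_k+\eps_k^{1/2}(1+\eta^2)^{-1}\eps_k^{1/2},\qquad S_k=\delta_k^{1/2}\xi\delta_k^{1/2}-\eps_k^{1/2}\eta(1+\eta^2)^{-1}\eps_k^{1/2}.$$
Since $0<R_k\le1$, we have $|\det W_k|\ge(1+\|S_k\|^2)^{1/2}\det R_k$. The logarithm is operator concave and $\delta_k+\eps_k=1$, so Jensen's operator inequality \cite{HP} gives
$$\log\det R_k\ge-\Tr[\eps_k\log(1+\eta^2)].$$
With \eqref{mean}, this yields
$$|F|\le\exp\Big\{-\frac b2\Tr[(1+2\la_n\gamma)\log(1+\eta^2)]\Big\}\prod_k(1+\|S_k\|^2)^{-\kappa/2}.$$
For at least half of the indices $k$ we have $c\|\xi\|\le\|S_k\|+\|\eta\|$, and then $1+c^2\|\xi\|^2\le(1+\|S_k\|^2)^2(1+\|\eta\|^2)^2$. As $b\ge a$, we obtain
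$$|F(\xi,\eta)|\le(1+\|\eta\|^2)^{-cb/4}(1+c^2\|\xi\|^2)^{-ca/8}.$$
So for large $n$ the integrand of $J_n(t)$ is dominated by a fixed integrable function.

By \eqref{mean}, the linear part of $\log F$ at the origin vanishes. Since $0\le\eps_k\le1$, Taylor's formula gives, for fixed $\xi,\eta$,
$$\log F(\xi/\sqrt a,\eta/\sqrt b)=-\mathcal Q_n(\xi,\eta)+O(n^{-1/2}),$$
where $\mathcal Q_n$ is a real quadratic form with bounded coefficients. Let $t$ depend arbitrarily on $n$. Every subsequence has a further subsequence along which $\mathcal Q_n$ tends to some $\mathcal Q$. Along it, $J_n(t)\to\iint e^{-\mathcal Q}\in(0,\infty)$ by dominated convergence. This proves the theorem. \qed

\section{Proof of Theorem \ref{thB}}\label{sec4}

By Example \ref{ex}, $Z_n$ can be exponentially smaller than $e^{a\La}$. We first show that this never happens to $Z_n$ and its derivatives in the singular values simultaneously. At a regular point, a differential system then forces $Z_n$ itself to have the full size. For the converse, we perturb the datum.

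\subsection{Preliminaries}
Off the cut $(-\infty,-(1-\la)^2/(4\la)]$, which is empty if $\la=0$, $p$ is the real part of a holomorphic function with derivative $1/(1+\la\xi)=(1+\xi)/w$. Hence
\begin{equation}\label{pder}
\frac{\partial p}{\partial\log|w|}=1+\Re\xi,\qquad\frac{\partial p}{\partial\arg w}=-\Im\xi .
\end{equation}
So on circles centered at $0$, $p$ decreases as $|\arg w|$ increases, and $p$ is nondecreasing on $\R$.

Put $w_i=sx_i$, and define $g_k$ by $\prod_i(1-w_iy)^{-\kappa}=\sum_kg_ky^k$. Integration over $V_n$ gives $Z_n(\theta)=\E\,{}_0F_1(;b;ab\sum_iw_iD_i)$, where $(D_i)$ has the Dirichlet law with parameters $(\kappa,\dots,\kappa)$. Since $\E(\sum_iw_iD_i)^k=k!\,g_k/(a)_k$, we get
\begin{equation}\label{series}
Z_n(\theta)=Z:=\sum_{k\ge0}\frac{(ab)^k}{(a)_k(b)_k}\,g_k(w_1,\dots,w_n).
\end{equation}
Write $\partial_i=\partial/\partial w_i$ and $X_i=\partial_iZ$. We view $Z$ and $X_i$ as functions of $s$, and set $\vartheta=a^{-1}s\,\ud/\ud s$. The generating function gives
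\begin{equation}\label{gk}
\partial_ig_{k+1}=\kappa g_k+w_i\partial_ig_k,\qquad\sum_i\partial_ig_{k+1}=(a+k)g_k .
\end{equation}
Comparing the terms of each degree, we deduce
\begin{equation}\label{system}
(T_n(\vartheta)-sx_i)X_i=\kappa Z,\qquad(1+\la_n\vartheta)\sum_iX_i=aZ .
\end{equation}

Let $\omega=b-a$, and let $K_\omega$ be the Macdonald function. Set
\begin{gather*}
B(w)={}_0F_1(;\omega+1;abw),\qquad A(w)=\frac{2(abw)^{(\omega+1)/2}}{\Gamma(\omega+1)}K_{\omega+1}(2\sqrt{abw}),\\
Q(w)=\prod_i(w-w_i)^{-\kappa},\qquad c_n=\frac{\Gamma(a)\Gamma(b)(ab)^{1-a}}{\Gamma(\omega+1)} .
\end{gather*}
On the negative axis, $A$ is given by its limit from below. There, $|B|\le1$ and $B',B''$ are bounded. We have $A(0)=B(0)=1$ and
\begin{equation}\label{ode}
wB''+(\omega+1)B'=abB,\qquad wA''-\omega A'=abA,\qquad AB-\frac{wA'B'}{ab}=1 .
\end{equation}
Let $\mathcal H$ be a contour which comes from $-\infty$ along the real axis, describes a large circle counterclockwise, and returns to $-\infty$. For large $n$, write $\langle f\rangle=\frac{c_n}{2\pi i}\int_{\mathcal H}fQ\,\ud w$. The second formula below is in the spirit of the twisted period relations of Cho and Matsumoto \cite{CM}.

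\begin{lem}\label{formulas}
We have
\begin{equation}\label{hankel}
Z=\langle B\rangle .
\end{equation}
Let $\Pi$ be a polygonal path in the closed lower half-plane which starts at some $w_j$, meets no $w_i$ afterwards, and goes to $+\infty$ along the real axis. Then, with $Y_i=a(1+\vartheta)X_i-\kappa\sum_lX_l$,
\begin{equation}\label{dual}
c_n=\sum_{i=1}^n\int_\Pi\Big(A(\zeta)X_i-\frac{A'(\zeta)}{ab}Y_i\Big)\frac{\ud\zeta}{(\zeta-w_i)Q(\zeta)} .
\end{equation}
Here $Q$ is continued along $\Pi$ from its principal branch near $+\infty$.
\end{lem}

\begin{proof}
For $\tau>3/4$,
$$\frac1{2\pi i}\int_{\mathcal H}B(w)w^{-\tau}\ud w=\frac{(ab)^{\tau-1}\Gamma(\omega+1)}{\Gamma(\tau)\Gamma(\omega+\tau)} .$$
For $\tau<1$ this is Weber's integral \cite[\S13.24]{W}, and the general case follows by analytic continuation. Expanding $Q=\sum_kg_kw^{-a-k}$ gives \eqref{hankel}.

Let $f=B$ or $B'$. We have $\partial_i\langle f\rangle=\kappa\langle f/(w-w_i)\rangle$ and, by integration by parts, $\sum_i\partial_i\langle f\rangle=\langle f'\rangle$. Rescaling $w$ gives $a(1+\vartheta)X_i=\kappa\langle wB'/(w-w_i)\rangle$. Hence $Y_i=w_i\partial_i\langle B'\rangle$.

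Define the entire functions $C_k(\zeta)=\langle B^{(k)}/(w-\zeta)\rangle$, with $\zeta$ inside the circle of $\mathcal H$. Integration by parts and partial fractions give, for $k=0,1$,
$$C_k'=C_{k+1}+\frac{Q'}QC_k+\sum_i\frac{\partial_i\langle B^{(k)}\rangle}{\zeta-w_i}.$$
The equation of $B$ gives $\zeta C_2+\langle B''\rangle+(\omega+1)C_1=abC_0$. Therefore
$$(\zeta C_1)'=abC_0-\omega C_1+\frac{Q'}Q\zeta C_1+\sum_i\frac{Y_i}{\zeta-w_i}.$$
By the equation of $A$, the sum of the integrands in \eqref{dual} is the derivative of
$$\mathcal E=\big(AC_0-A'\zeta C_1/(ab)\big)/Q .$$
This function is continuous along $\Pi$ and vanishes at $w_j$. As $\zeta\to+\infty$, the residue theorem gives $C_k=c_nB^{(k)}Q+O(1)$, while $A$ and $A'$ decay faster than any power. So $\mathcal E\to c_n$, by the last identity of \eqref{ode}.
\end{proof}

\begin{lem}\label{bessel}
As $n\to\infty$:
\begin{itemize}
\item[(a)] $a^{-1}\log c_n\to p(0)$;
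\item[(b)] $a^{-1}\log|A|\to p(0)-p$ locally uniformly on the closed lower half-plane, where moreover $|A'|\le Cn^2(1+|w|^{-1/4})|A|$;
\item[(c)] $a^{-1}\log|B|\le p-p(0)+o(1)$ locally uniformly on $\C$;
\item[(d)] $0<A(w)\le(4/w)^{2a}$ for $w>0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By Stirling's formula, the limit is $-1+\int_0^1\log(1-\la u)\,\ud u=p(0)$.

(b) The Macdonald functions of real order have no zeros in $\Re y\ge0$ \cite[\S15.7]{W}. On the imaginary axis, their modulus increases with the modulus of the order, by Nicholson's formula \cite[\S13.73]{W}. By the maximum principle, the same holds in $\Re y\ge0$. Since $K_{\omega+1}-K_{\omega-1}=2\omega K_\omega/y$, we get
$$|K_\omega(y)/K_{\omega+1}(y)|\le\min(1,|y|/\omega).$$
As $2\omega$ is an integer, this ratio is also at most $C|y|^{1/2}$ (for $\omega=0$, use the expansion at $0$). Now $A'/A=-\sqrt{ab/w}\,(K_\omega/K_{\omega+1})(2\sqrt{abw})$. So $|A'/A|\le4a$ if $\la_n\le1/2$, and otherwise
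$$|A'/A|\le\min(2a|w|^{-1/2},\,Cn^2|w|^{-1/4}).$$
In particular, the functions $a^{-1}\log A$ are equicontinuous on the closed half-plane, and the functions $\varrho=-A'/(aA)$ form a normal family off $(-\infty,0]$. By \eqref{ode},
$$\la_nw\varrho^2+(1-\la_n)\varrho=1+w\varrho'/b .$$
Any limit is nonnegative on $(0,\infty)$ and solves $\la w\varrho^2+(1-\la)\varrho=1$. It is therefore $1/(1+\la\xi)$, which proves (b).

(c) The function $B$ has order $1/2$ and only negative zeros. So $\varrho=B'/(aB)$ is the Stieltjes transform of a positive measure on the negative axis. It satisfies
$$\la_nw\varrho^2+(1-\la_n)\varrho+(w\varrho)'/b=1,$$
and $(w\varrho)'\ge0$ on $(0,\infty)$, whence $\varrho(1)\le1$. These functions thus form a normal family off $(-\infty,0]$, and they converge to $1/(1+\la\xi)$ as before. By \eqref{ode}, $A(1)B(1)$ is bounded above and below. So $a^{-1}\log|B|\to p-p(0)$ locally uniformly off $(-\infty,0]$. The upper bound extends to $\C$, because $p$ is continuous and $|B(w)|$ decreases as $|\arg w|$ increases, and near $0$ by the maximum principle.

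(d) By \eqref{ode}, $A\le1/B$ on $(0,\infty)$. The term of degree $2a$ of $B$ is at least $(w/4)^{2a}$.
\end{proof}

The function $h_s$ is lower semicontinuous, so its strict superlevel sets are open. The next lemma shows that the gaps of the spectrum play no role.

\begin{lem}\label{gap}
Let $S=\supp\nu\cup\{x_-,x_+\}$ and $\ell\in\R$. Every connected component of $\{h_s>\ell\}$ which meets $\Sigma_s$ also meets $sS$.
\end{lem}

\begin{proof}
We may assume that $s=|s|\sigma\ne0$, with $\sigma=e^{-i\alpha}$ and $0\le\alpha\le\pi$. In the variable $z=w/s=x+iy$, the function is $h=q+U$, where
$$q(z)=p(sz)-\log|s|,\qquad U(z)=-\int\log|z-x'|\,\ud\nu(x').$$
On each interval of $(0,\infty)\setminus S$, $U$ is strictly convex in $x$ and convex in $\log x$.

Suppose that a component $W$ meets $[x_-,x_+]$ but not $S$. Then $W\cap[x_-,x_+]$ is a union of open intervals. On the closure of each one, $h$ is continuous (by monotone convergence) and is at most $\ell$ at the endpoints. If $\la=0$ then $q$ is convex in $x$, and if $\la=1$ it is convex in $\log x$. Both cases are contradictory, so let $0<\la<1$. By convexity of $U$, on each interval $h-\ell$ is at most the oscillation of $q$. Hence $h$ attains its maximum over $W\cap[x_-,x_+]$, at a point $x_*>0$.

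After multiplying $z$ and $h$ by positive constants, we have
$$q_x-iq_y=\frac\sigma{1+\eta}=\frac{\eta-1}z,\qquad\eta=\sqrt{1+\sigma z}.$$

\emph{Step 1: we have $\alpha>\pi/2$, and $q_y$ is nondecreasing on $(-\infty,x_*]$.} If $\alpha=\pi$, then $q$ is $C^1$ on $(0,\infty)$ and convex on $[1,\infty)$, so $x_*<1$. If $\alpha<\pi$, then $(x\partial_x)^2q=\frac12(1-|\eta|^{-2})\Re\eta$ must be nonpositive at $x_*$. In both cases $|1+\sigma x_*|\le1$. Thus $\alpha>\pi/2$ and $|\eta|\le1$ on $[0,x_*]$. Also, $q$ is harmonic near $\{y>0\}\cup(-\infty,x_*]$.

Now $q_{xy}=\Im[\sigma^2/(2\eta(1+\eta)^2)]$, and the bracket has argument $-2\alpha-\arg\eta-2\arg(1+\eta)$. On $[0,x_*]$ we have $\pi/2-\alpha\le\arg\eta\le2\arg(1+\eta)\le0$. On $(-\infty,0]$ we have $0\le\arg(1+\eta)\le\arg\eta\le(\pi-\alpha)/2$. In both cases the argument lies in $[-2\pi,-\pi]$, so $q_{xy}\ge0$. In particular,
$$\tau:=q_y(x_*)\ge q_y(0)=\tfrac12\sin\alpha .$$

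\emph{Step 2: an arc from $x_*$ to a point beyond $x_+$.} For $y\ge0$, let $u=h-h(x_*)-\tau y$. It extends harmonically near $x_*$, vanishes there with its gradient, and is not identically zero. So $u>0$ on a short segment leaving $x_*$ into the open half-plane. Let $V\subset W$ be the component of $\{y\ge0,\ u>0\}$ containing this segment.

Suppose that $V$ misses $\R$. Since $U$ increases along vertical segments going down to $\R$, we then have $\limsup u\le0$ at every finite boundary point of $V$, the real ones included. As $u\le C|z|^{1/2}$ at infinity, this contradicts the Phragm\'en--Lindel\"of principle. So there is a simple arc from $x_*$ to a real point $x'\in V$, whose interior lies in $V\cap\{y>0\}$.

By Step 1, the even extension of $u$ is superharmonic off $[x_*,\infty)$. If $x'<x_*$, the minimum principle inside the arc and its mirror image gives $u>0$ on $(x',x_*)$. This is impossible at the local maximum $x_*$. So $x'>x_*$, and then $x'>x_+$ by the choice of $x_*$.

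\emph{Step 3: conclusion.} Let $\bar x=4|\cos\alpha|/\sin^2\alpha\in(0,\infty]$. For $x>0$, $\Re\eta\le1$ if and only if $x\le\bar x$. So $h$ is nonincreasing between $x_+$ and $x'':=\max(x_+,\bar x)$. As $x_+\notin W$, the set $W$ misses this interval. Thus $x''<x'$, $\alpha<\pi$, and the arc crosses the line $\Re z=x''$.

At $z=x''$ we have $\Re\eta\ge1$ and $\arg(\eta-1)+\arg(\eta+1)=-\alpha$. Hence $|\arg(1+\eta)|\ge\alpha-\pi/2$ and $|1+\eta|\ge2/\sin\alpha$. Above this point, $\arg\eta$ and $\arg(1+\eta)$ lie in $[-\alpha/2,0]$, so
$$\partial_y\log|1+\eta|=-\tfrac12\Im[\sigma/(\eta(1+\eta))]\ge0 .$$
Therefore $q_y\le\frac12\sin\alpha\le\tau$ on the vertical half-line, and $u$ is nonincreasing in $y$ there. This gives $x''\in V\subset W$, a contradiction.
\end{proof}

\subsection{a) Size of the derivatives}
Set $N_n(s)=\max_i\max(|Z|,|X_i|,|\vartheta X_i|)$.

\begin{propo}\label{size}
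For every admissible sequence, $a^{-1}\log N_n\to\La$ locally uniformly on $\C$. The function $\La$ is subharmonic in $s$ and jointly continuous in $(s,d)$, with the weak topology for $\nu$.
\end{propo}

\begin{proof}
It suffices to show that $a^{-1}\log N_n(s_n)\to\La(s)$ whenever $s_n\to s$. Joint continuity then follows by a diagonal argument, and subharmonicity follows from that of $\log N_n$. By conjugation, we may assume that $\Im s_n\le0$. Write $h=h_s$ and $\Sigma=\Sigma_s$.

\emph{Upper bound.} Fix a curve $\Gamma$. It contains a point $sx$ with $x>x_+$ (if $s=0$, take any point of $\Gamma$). From this point, follow the circle centered at $0$ to the negative axis, with $|\arg w|$ increasing, and then go to $-\infty$. Along this tail $p$ does not increase and the distance to each point of $\Sigma$ does not decrease, so $h\le\max_\Gamma h$.

In \eqref{hankel}, replace $\mathcal H$ by the tail, $\Gamma$, and the tail again. By Lemma \ref{bessel}, $|c_nBQ|\le e^{a\max_\Gamma h+o(n)}$ on the part where $|w|\le R$. Since $|B|\le1$ on the negative axis, the rest is negligible for large $R$. The derivatives in the $w_i$ are bounded in the same way.

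\emph{Lower bound.} Let $\ell<\ell'<\La(s)$. The function $h$ is continuous on the annulus $\{\operatorname{dist}(w,\Sigma)\ge\delta,\ |w|\le R\}$. By planar duality between circuits and crossings, there is a path joining the two boundary components on which $h>\ell'$.

Join its inner end to the nearest point of $\Sigma$; along this segment all the distances $|w-sx|$ decrease. Join its outer end to $R$ along the circle; there $p$ increases and the integral term varies by $O(1/R)$. For small $\delta$ and large $R$, we obtain a path from $\Sigma$ to $R$ in $\{h>\ell\}$. By Lemma \ref{gap}, there is also a polygonal path in this open set from a point of $sS$ to $R$. We fold it into the closed lower half-plane, which does not decrease $h$.

Each point of $sS$ is a limit of points $w_j=s_nx_j$. We join such a $w_j$ to the path by a short segment, append $[R,\infty)$, and keep what comes after the last visit to a point $w_i$. This is our path $\Pi$. Its part up to $R$ stays in a fixed compact subset of $\{h>\ell\}$. Truncating the logarithm and using weak convergence, we have on this compact set, for large $n$ and all $i$,
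$$p(\zeta)-\frac1n\sum_{l\ne i}\log|\zeta-w_l|\ge\ell .$$
The integral of $(1+|\zeta|^{-1/4})|\zeta-w_i|^{\kappa-1}$ over this part is bounded. On $[R,\infty)$ we have $|A/Q|\le(32/\zeta)^a$ by Lemma \ref{bessel}(d), which is negligible for large $R$. So \eqref{dual} and Lemma \ref{bessel}(b) give
$$c_n\le N_n(s_n)\,e^{a(p(0)-\ell)+o(n)}.$$
We conclude with Lemma \ref{bessel}(a).
\end{proof}

Call a datum \emph{atomic} if $\nu$ has finite support in $(0,\infty)$ and $x_\pm$ are its extreme atoms. Atomic data are dense. For such data, we only use admissible sequences in which every $x_i$ is an atom of $\nu$.

\begin{lem}\label{atomic}
For an atomic datum, $a^{-1}\log|Z|\to\La$ in $L^1_{\rm loc}(\C)$. If $\La$ is not harmonic in an open disc, then $Z$ vanishes in this disc for all large $n$.
\end{lem}

\begin{proof}
Let $P_l=\sum_ix_i^lX_i$. Euler's identity and \eqref{system} give
$$sP_1=a\vartheta Z,\qquad sP_{l+1}=T_n(\vartheta)P_l-\kappa Z\sum_ix_i^l .$$
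By symmetry, $X_i$ depends on $i$ only through $x_i$. If there are $k$ atoms, a fixed Vandermonde system thus recovers the $X_i$ from $P_1,\dots,P_k$. Cauchy's estimates give, for $s\ne0$,
$$N_n(s)\le n^C\max_{|s'-s|\le1/n}|Z(s')| .$$
The subharmonic functions $a^{-1}\log|Z|$ are locally bounded above and vanish at $0$, so they are relatively compact in $L^1_{\rm loc}$. By Proposition \ref{size}, any limit is at most $\La$. By the last inequality and Hartogs' lemma \cite[Th.~4.1.9]{H}, it is at least $\La$. The second assertion holds because a limit of harmonic functions is harmonic.
\end{proof}

\subsection{b) Convergence at regular points}
We use a rescaling at a maximum point, in the manner of Zalcman's lemma \cite{Za}. For the moment, assume only that $\La=\Re\Phi$ near $s_0$, with $\Phi$ holomorphic. Then $\gamma(s)=s\Phi'(s)$, and we write $\gamma_0=\gamma(s_0)$. Let $s_n\to s_0$ with $s_n\ne0$. For a small fixed $\rho$, set
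$$\mathbf V_n(t)=\big(e^{-a\Phi}\,(Z,X_1,\dots,X_n)\big)(s_ne^{t/a}),\qquad|t|\le\rho a .$$
We use the supremum norm on $\C^{n+1}$. By Proposition \ref{size} and Cauchy's estimate,
\begin{equation}\label{apriori}
\max_{|t|\le\rho a}\|\mathbf V_n(t)\|\le e^{o(n)},\qquad\max_{|t|\le1}\|\mathbf V_n(t)\|\ge e^{-o(n)} .
\end{equation}
For $\eps>0$, let $t_n$ maximize $\|\mathbf V_n(t)\|e^{-\eps|t|}$. Then $t_n=o(n)$. The vector
$$(F_n,G_{n,1},\dots,G_{n,n})(t)=\mathbf V_n(t_n+t)/\|\mathbf V_n(t_n)\|$$
has norm $1$ at $t=0$, and norm at most $e^{\eps|t|}$ for $|t|\le\rho a/2$. It satisfies \eqref{system} with $\vartheta$ replaced by $\gamma(s)+\partial_t$, where $s=s_ne^{(t_n+t)/a}\to s_0$.

\begin{lem}\label{disp}
Assume that $s_0$ is regular, or that the datum is atomic, $s_0\ne0$ and $\La$ is harmonic near $s_0$. Then $T(\gamma_0)\notin s_0\supp\nu$ and $D(\gamma_0,s_0)=1$, where
$$D(\gamma,s)=(1+\la\gamma)\int\frac{\ud\nu(x)}{T(\gamma)-sx}.$$
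\end{lem}

\begin{proof}
The construction remains valid if $\eps=\eps_n$ tends to $0$ slowly enough. By Cauchy's estimates, the first two derivatives at $0$ of all the coordinates then tend to $0$ uniformly. So at $t=0$, uniformly in $i$,
$$(T(\gamma_0)-s_0x_i)G_{n,i}=\kappa F_n+o(1),\qquad\frac{1+\la\gamma_0}a\sum_iG_{n,i}=F_n+o(1).$$
Suppose that the datum is atomic and that $T(\gamma_0)=s_0x$ for an atom $x$. The first relation gives $F_n\to0$, and then $G_{n,i}\to0$ for $x_i\ne x$. The remaining $G_{n,i}$ are all equal, and $1+\la\gamma_0\ne0$, so they tend to $0$ by the second relation. This contradicts the normalization.

In both cases, therefore, the factors $T(\gamma_0)-s_0x_i$ stay away from $0$. By the normalization, so does $F_n$. Substituting the first relation into the second gives the result.
\end{proof}

Now let $s_0$ be regular. By the lemma, $D(\gamma(s),s)=1$ near $s_0$. Multiplying by $1+\gamma$ gives \eqref{fix}.

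We claim that $\partial_\gamma D(\gamma_0,s_0)\ne0$. If $s_0=0$, then $D=1/(1+\gamma)$ and this is clear. Otherwise write $D=(1+\la\gamma)G(z)/s$, with $z=T(\gamma)/s$ and $G(z)=\int\ud\nu(x)/(z-x)$. If $\partial_\gamma D=0$, then differentiating $D(\gamma(s),s)=1$ gives $\partial_sD=0$, that is, $zG'(z)=-G(z)$. But then
$$\partial_\gamma D=\frac\la{1+\la\gamma_0}-\frac{T'(\gamma_0)}{T(\gamma_0)}=-\frac1{1+\gamma_0}\ne0,$$
which proves the claim.

We can thus fix $\eps>0$ such that the functions $T(\gamma_0+\zeta)-s_0x$, for $x$ in a neighborhood of $[x_-,x_+]$, and $(D(\gamma_0+\zeta,s_0)-1)/\zeta$ have no zeros in $|\zeta|\le2\eps$. Functions holomorphic near this disc act, as power series in $\partial_t$, on the entire functions which are $O(e^{\eps|t|})$. This action respects products.

Pass to a subsequence along which $F_n$ converges locally uniformly to some $F$. If $x_{i_n}\to x$, then by \eqref{system} every limit point of $G_{n,i_n}$ equals
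$$G_x=\kappa\,(T(\gamma_0+\partial_t)-s_0x)^{-1}F .$$
Hence $\max_i|G_{n,i}-G_{x_i}|\to0$ locally uniformly. The second equation of \eqref{system} now gives $D(\gamma_0+\partial_t,s_0)F=F$, so $F'=0$. Thus $F$ and all the $G_x$ are constant. By the normalization, $F\ne0$, and
$$\|\mathbf V_n(t_n+t)\|/\|\mathbf V_n(t_n)\|\to1\quad\text{locally uniformly.}$$
Compare $t_n$ with the point obtained by moving it towards $0$ by $\min(1,|t_n|)$. The maximality of $t_n$ forces $t_n\to0$. Consequently, by \eqref{apriori},
$$|Z(s_n)|\,e^{-a\La(s_n)}=(|F|+o(1))\|\mathbf V_n(t_n)\|=e^{o(n)} .$$
The case $s_n=0$ is trivial, since $Z(0)=1$ and $\La(0)=0$. So $a^{-1}\log|Z|\to\La$ locally uniformly on the regular set. These functions are harmonic there, so their derivatives converge as well. This proves (i)$\Rightarrow$(ii) and the last assertions of the theorem. The implication (ii)$\Rightarrow$(iii) is clear.

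\subsection{c) Zeros near the other points}
Assume (iii), and let $s_0=\theta_0^2/\beta^2$. By Corollary \ref{cor}, we may suppose that $s_0\ne0$. We now indicate the datum by a subscript.

\emph{Step 1: harmonicity for all nearby data.} There are a disc $\mathbb D\not\ni0$ centered at $s_0$ and an open neighborhood $\mathcal N$ of $d$ such that $\La_{d'}$ is harmonic in $\mathbb D$ for every atomic $d'\in\mathcal N$. Otherwise, Lemma \ref{atomic} and a diagonal argument would give a sequence admissible for $d$ whose zeros accumulate at $s_0$. By density and continuity, $\La_{d'}$ is harmonic in $\mathbb D$ for all $d'\in\mathcal N$. The functions
$$z_{d'}(s)=T(\gamma_{d'}(s))/s$$
are therefore holomorphic in $\mathbb D$ and depend continuously on $d'$.

It remains to exclude that $x_*:=z_d(s_0)$ belongs to $[x_-,x_+]$. Suppose that it does. Choose atomic data $d_k\to d$ with an atom tending to $x_*$. By Lemma \ref{disp}, $z_{d_k}$ omits this atom. Hurwitz's theorem then gives $z_d\equiv x_*$.

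\emph{Step 2: two estimates.} Fix a disc $\mathbb D'\subset\mathbb D\setminus\R$, with center $s_1$ and radius $\rho$. For $d'\in\mathcal N$, let $G$ be the Cauchy transform of its measure, and let
$$\Psi(z)=G(z)(1-\la+\la zG(z)).$$
If $d'$ is atomic, Lemma \ref{disp} gives, for $z=z_{d'}(s)$ and $\gamma=\gamma_{d'}(s)$,
\begin{equation}\label{saddle}
(1+\la\gamma)G(z)=s,\qquad zG(z)=1+\gamma,\qquad\Psi(z)=s .
\end{equation}
So $z_{d'}$ maps $\mathbb D'$ into the upper or the lower open half-plane. By approximation and the open mapping theorem, this property and \eqref{saddle} hold on $\mathbb D'$ for every $d'\in\mathcal N$ such that $z=z_{d'}(s_1)$ is not real. For such data, the Schwarz--Pick lemma gives
\begin{equation}\label{pick}
1/|\Psi'(z)|=|z_{d'}'(s_1)|\le2|\Im z|/\rho .
\end{equation}

Next, let $0<\la<1$. By \eqref{pder}, the derivative of $h_s(sz)$ in $\log|s|$, at fixed $z$, is $\Re\xi\ge-(1+\la)/(2\la)$. This lower bound passes to the minimax $\La_{d'}$, hence to $\Re\gamma_{d'}$. So \eqref{saddle} gives
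\begin{equation}\label{Gbound}
|G(z)|\le2|s_1|/(1-\la).
\end{equation}
This inequality is also true for $\la=0$.

\emph{Step 3: the case $\la<1$.} Fix a large number $L$. Let $\chi$ be the measure with density $L$ on $[x_*-\delta,x_*+\delta]\cap[0,\infty)$, and let $\eps$ be its mass. We deform $d_k$ in two stages. If $\delta$ is small and $k$ is large, all the data involved lie in $\mathcal N$, and $\eps\le1/2$.

First, enlarge the interval of $d_k$ continuously until it contains $\supp\chi$. The function $\Psi$ does not change, and the roots of $\Psi=s_1$ are isolated. So $z(s_1)$ does not move.

Second, replace the measure $\nu_{d_k}$ by $(1-\tau\eps)\nu_{d_k}+\tau\chi$, for $0\le\tau\le1$. Let $z_\tau$ be the corresponding value of $z(s_1)$, and $y_\tau=|\Im z_\tau|$. As long as $y_\tau>0$ and $|z_\tau-x_*|\le1$, the point $z_\tau$ is a simple root of $\Psi=s_1$, so it is differentiable in $\tau$. The Cauchy transform of $\chi$ at $z_\tau$ is $O(1+|\log y_\tau|)$. By \eqref{Gbound}, the same bound holds for $\partial_\tau\Psi$. Hence \eqref{pick} gives
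$$|\ud z_\tau/\ud\tau|\le Cy_\tau(1+|\log y_\tau|),$$
with $C$ independent of $k$. So $1+|\log y_\tau|$ changes at most by a factor $e^C$. At $\tau=0$, the point $z_\tau$ is not real and tends to $x_*$ as $k\to\infty$. It follows that the same is true for all $\tau\in[0,1]$, uniformly.

Now take $\tau=1$, $z=z_1$, and let $k\to\infty$. The imaginary part of $1/(z-x)$ has the same sign for all real $x$. So if $\Re z\ge0$, the contribution of $\chi$ gives $|\Im G(z)|\ge\pi L/2-o(1)$. If $\Re z<0$ for infinitely many $k$, then $x_*=0$. In that case the real parts of $1/(z-x)$, $x\ge0$, are all negative, and the contribution of $\chi$ gives $\Re G(z)\to-\infty$ along these $k$. For large $L$, both cases contradict \eqref{Gbound}.

\emph{Step 4: the case $\la=1$.} We use the variable $\zeta=\sqrt z$, with $\Im\zeta>0$. The function $\mathcal G(\zeta)=\zeta G(\zeta^2)$ is the Cauchy transform of the symmetrized singular law, and $\Psi=\mathcal G^2$. By approximation with atomic data, we have $\mathcal G(\zeta)^2=s_1$ whenever $z_{d'}(s_1)\notin[0,\infty)$. This equality replaces \eqref{Gbound}. It also forces $z_{d'}(s_1)$ to be nonreal, so the Schwarz--Pick lemma gives \eqref{pick} in the variable $\zeta$.

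Deform the data as in Step 3, adding now to the symmetrized singular law the density $L$ on the $\delta$-neighborhood of $\{\pm\sqrt{x_*}\}$. The same differential inequality shows that $\zeta_\tau$ stays in the upper half-plane and approaches $\{\pm\sqrt{x_*}\}$ as $k\to\infty$. At $\tau=1$ we get $|s_1|^{1/2}\ge|\Im\mathcal G(\zeta_1)|\ge\pi L-o(1)$, which is false for large $L$.

Thus $z_d(s_0)\notin[x_-,x_+]$, and $s_0$ is regular. This proves (iii)$\Rightarrow$(i). \qed

\begin{thebibliography}{99}

\bibitem{BL} J. Baik, J. O. Lee, \emph{Free energy of bipartite spherical Sherrington--Kirkpatrick model}, arXiv:1711.06364.

\bibitem{BG09} F. Benaych-Georges, \emph{Rectangular random matrices, related convolution}, Probab. Theory Related Fields 144 (2009), 471--515.

\bibitem{BG11} F. Benaych-Georges, \emph{Rectangular $R$-transform as the limit of rectangular spherical integrals}, J. Theoret. Probab. 24 (2011), arXiv:0909.0178.

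\bibitem{CM} K. Cho, K. Matsumoto, \emph{Intersection theory for twisted cohomologies and twisted Riemann's period relations I}, Nagoya Math. J. 139 (1995), 67--86.

\bibitem{Fu} T. Fu, Y. Liu, J. Barbier, M. Mondelli, S. Liang, T. Hou, \emph{Mismatched estimation of non-symmetric rank-one matrices corrupted by structured noise}, arXiv:2302.03306.

\bibitem{GHua} A. Guionnet, J. Huang, \emph{Large deviations asymptotics of rectangular spherical integral}, arXiv:2106.07146.

\bibitem{GHus} A. Guionnet, J. Husson, \emph{Asymptotics of $k$ dimensional spherical integrals and applications}, arXiv:2101.01983.

\bibitem{GM} A. Guionnet, M. Ma\"\i da, \emph{A Fourier view on the $R$-transform and related asymptotics of spherical integrals}, J. Funct. Anal. 222 (2005), 435--490.

\bibitem{HP} F. Hansen, G. K. Pedersen, \emph{Jensen's operator inequality}, Bull. London Math. Soc. 35 (2003), 553--564.

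\bibitem{H} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem{HK} J. Husson, J. Ko, \emph{Spherical integrals of sublinear rank}, arXiv:2208.03642.

\bibitem{Ka} Y. Kabashima, \emph{Inference from correlated patterns: a unified theory for perceptron learning and linear vector channels}, arXiv:0708.3900.

\bibitem{MP} P. Mergny, M. Potters, \emph{Right large deviation principle for the top eigenvalue of the sum or product of invariant random matrices}, arXiv:2201.11836.

\bibitem{OT} T. Obuchi, K. Takahashi, \emph{Partition-function zeros of spherical spin glasses and their relevance to chaos}, arXiv:1110.0942.

\bibitem{SSK} \emph{The spherical Sherrington--Kirkpatrick model at complex temperatures: phase diagram and zero density}, preprint, arXiv:2612.22599.

\bibitem{W} G. N. Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge University Press, 1944.

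\bibitem{Za} L. Zalcman, \emph{A heuristic principle in complex function theory}, Amer. Math. Monthly 82 (1975), 813--817.

\end{thebibliography}

\end{document}
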